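\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\fS}{\mathfrak{S}}
\newcommand{\ba}{\boldsymbol{a}}
\newcommand{\bc}{\boldsymbol{c}}
\newcommand{\bd}{\boldsymbol{d}}
\newcommand{\be}{\boldsymbol{e}}
\newcommand{\bk}{\boldsymbol{k}}
\newcommand{\bl}{\boldsymbol{\ell}}
\newcommand{\bu}{\boldsymbol{u}}
\newcommand{\bv}{\boldsymbol{v}}
\newcommand{\bw}{\boldsymbol{w}}
\newcommand{\bx}{\boldsymbol{x}}
\newcommand{\by}{\boldsymbol{y}}
\newcommand{\bz}{\boldsymbol{z}}
\newcommand{\bT}{\boldsymbol{T}}
\newcommand{\dd}{\,\mathrm{d}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\newtheorem{theo}{Theorem}
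\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[An elementary proof for a senary cubic]{An elementary proof of the power-saving\\ Manin--Peyre formula for a senary cubic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bettin and Destagnol proved the Manin--Peyre conjecture, with all lower order terms and a power saving, for the threefold $x_1y_2y_3+x_2y_1y_3+x_3y_1y_2=0$ in $\PP^2\times\PP^2$. We give a short, self-contained proof of their theorem, with the error term $O(B^{1-1/448})$. Its only arithmetic inputs are M\"obius inversion, the divisor bound and the counting of points in a plane lattice. The argument also covers the del Pezzo surface cut out by the same equation in $\PP^1\times\PP^1\times\PP^1$.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

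Let $V$ be a Fano variety over $\mathbb Q$, possibly with mild singularities, endowed with an anticanonical height. The conjectures of Manin~\cite{FMT} and Peyre~\cite{P95} describe the number $N(B)$ of rational points of height at most $B$ that remain once the accumulating subsets have been discarded. In their strong form, they ask for a formula
\begin{equation}\label{strong}
N(B)=BP(\log B)+O(B^{1-\delta})
\end{equation}
with $\delta>0$ and with a polynomial $P$ whose degree and leading coefficient are dictated by the geometry of $V$. The known cases rest mostly on harmonic analysis, on the circle method, or on a descent to a versal torsor~\cite{Sal}. With the last method, \eqref{strong} tends to be much harder to reach than the leading term alone.

This paper is concerned with the equation
\begin{equation}\label{eq}
x_1y_2y_3+x_2y_1y_3+x_3y_1y_2=0,
\end{equation}
which has been studied in three ambient spaces. In $\PP^5$ it defines a cubic fourfold, for which \eqref{strong} is due to Blomer, Br\"udern and Salberger~\cite{BBS1}.

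In $\PP^2\times\PP^2$ it defines a singular threefold $\widetilde W$, which is our main object. Let $\widetilde N(B)$ be the number of points of $\widetilde W(\mathbb Q)$ with $x_1x_2x_3y_1y_2y_3\ne0$ and
\[
\max_i|x_i|^2\max_i|y_i|\le B,
\]
where $\bx,\by\in\Z^3$ are primitive. Blomer and Br\"udern~\cite{BB1} found the order of magnitude of $\widetilde N(B)$. Together with Salberger~\cite{BBS2}, they then obtained its leading term, using Weil's bound for Kloosterman sums, and checked it against Peyre's prediction. They also indicated, without details, how a refinement of their estimates and the hyperbola method of~\cite{BB2} would lead to \eqref{strong}. A complete proof of \eqref{strong} was given by Bettin and Destagnol~\cite[Theorem 1]{BD}. It combines Bettin's meromorphic continuation of a Dirichlet series in six variables~\cite{Be} with the analysis of a ninefold contour integral. We give an elementary proof of their result.

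\begin{theo}\label{t1}
There is a polynomial $P_1$ of degree $4$ such that, for $B\ge1$,
\[
\widetilde N(B)=BP_1(\log B)+O\big(B^{1-1/448}\big).
\]
Its leading coefficient is $\fS_1\cI/144$, where
\begin{align*}
\fS_1&:=\prod_p\Big(1-\frac1p\Big)^5\Big(1+\frac5p+\frac5{p^2}+\frac1{p^3}\Big),\\
\cI&:=\iint_{\R^2}\frac{\dd u_1\dd u_2}{\max(1,|u_1|)\max(1,|u_2|)\max(1,|u_1+u_2|)}=\pi^2+24\log2-3.
\end{align*}
\end{theo}

In $(\PP^1)^3$, with coordinates $[x_i:y_i]$, the equation defines a singular sextic del Pezzo surface $\widehat W$. Let $\widehat N(B)$ count its rational points with $y_1y_2y_3\ne0$ and $\prod_i\max(|x_i|,|y_i|)\le B$, where $\gcd(x_i,y_i)=1$. Here \eqref{strong} is a case of a theorem of Chambert-Loir and Tschinkel~\cite{CLT}, and it was proved by descent in~\cite[Theorem 2]{BD}. We recover it at little extra cost.

\begin{theo}\label{t2}
There is a polynomial $P_2$ of degree $3$ such that, for $B\ge1$,
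\[
\widehat N(B)=BP_2(\log B)+O\big(B^{1-1/288}\big).
\]
Its leading coefficient is $\fS_2\cI/144$, where $\fS_2:=\prod_p(1-1/p)^4(1+4/p+1/p^2)$.
\end{theo}

\begin{remark}
In~\cite{BD} the saving in the exponent is left unspecified for $\widetilde W$, and is about $1/438$ for $\widehat W$. Our exponents have not been optimized.
\end{remark}

Here is the idea of the proof. We tile the versal torsor of $\widetilde W$ by boxes indexed by five integers, and we divide the number of integral points in each box by its expected order of magnitude. We do not look for a uniform asymptotic formula for this ratio. We show only that it barely changes when the \emph{largest} of the five indices is lowered by one. This is easy, because the variables affected by any one index occur linearly in the equation of the torsor. Their number is thus approximated by a volume, and by homogeneity the volumes attached to the two boxes cancel without being computed. It follows that the fivefold mixed difference of the ratio is small for every box, however lopsided. A summation by parts then produces the whole polynomial $P_1$ at once.

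Several ingredients are borrowed. The parametrization of $\widetilde W$ is that of~\cite{BB1,BBS2}, and that of $\widehat W$ is as in~\cite{BD}. Passing from boxes to a height condition is the purpose of the hyperbola methods of~\cite{BB2,PS}, for which Proposition~\ref{sum} is our substitute. The need to save a power of the largest side of a box is pointed out in~\cite[\S1.2]{BBS2}. Boxes translated by the N\'eron--Severi torus appear in Peyre's multi-height approach~\cite{P21}, developed for toric varieties by Bongiorno~\cite{Bo1,Bo2}. Lemma~\ref{plane} is a form of the Lipschitz principle~\cite{Da}, and averaging its error term over a family of lattices is a standard step (compare~\cite{Th}). Lastly, our use of differences to a variable base $b$ imitates the classical continuation of $\zeta(s)$ by means of the factors $1-2^{1-s}$ and $1-3^{1-s}$. No result from these papers is assumed below.

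Section~\ref{descent} contains the descent and the construction of the boxes. Neighbouring boxes are compared in Section~\ref{lattice}, and the summation over the boxes is carried out in Section~\ref{diff}. Theorems~\ref{t1} and~\ref{t2} are deduced in Sections~\ref{p1} and~\ref{p2}.

\section*{Notations}

We write $\N=\{1,2,\dots\}$. Bold letters denote vectors, and $\be_\nu$ is the $\nu$th unit vector. When the indices $i,j,l$ occur together, it is understood that $\{i,j,l\}=\{1,2,3\}$. Estimates involving $\eps$ hold for every $\eps>0$. Throughout, $b>1$ is an arbitrary real number and $h:=\log b$. Implied constants may depend on $b$ and $\eps$, but not on the parameter $\rho$ introduced below.

\section{The descent on the versal torsor}\label{descent}

\subsection{The parametrization}
For a point $Q=(\ba,\bd,\bz)$ of $E:=\R_{\ne0}^3\times\R_{>0}^3\times\R_{>0}^3$ put
\begin{equation}\label{xy}
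x_i=a_iz_i,\qquad y_i=z_id_jd_l,\qquad H(Q)=\max_i|x_i|^2\max_iy_i.
\end{equation}
Let $\cA$ be the set of integral points of $E$ satisfying
\begin{gather}
a_1d_1+a_2d_2+a_3d_3=0,\label{torsor}\\
\gcd(d_i,d_j)=\gcd(z_i,z_j)=\gcd(d_i,z_i)=1\quad(i\ne j),\label{cop1}\\
\gcd(a_1,a_2,a_3)=1.\label{cop2}
\end{gather}

\begin{lemma}\label{param}
We have $\widetilde N(B)=2\,\#\{Q\in\cA: H(Q)\le B\}$.
\end{lemma}

\begin{proof}
A rational point has four primitive representatives, and the eight sign changes generated by $(x_i,y_i)\mapsto(-x_i,-y_i)$ preserve \eqref{eq}. So $\widetilde N(B)$ is twice the number of representatives with $\by\in\N^3$.

If $\by\in\N^3$ is primitive, the numbers $d_i=\gcd(y_j,y_l)$ are pairwise coprime. Hence $y_i=z_id_jd_l$ with $z_i\in\N$ and $\gcd(z_jd_l,z_ld_j)=1$, and these last conditions are equivalent to \eqref{cop1}. Conversely, \eqref{cop1} implies that $\gcd(y_j,y_l)=d_i$ and that $\by$ is primitive.

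Equation \eqref{eq} now reads $\sum_ix_id_i/z_i=0$. As $z_i$ is coprime to $d_iz_jz_l$, we get $x_i=a_iz_i$ with integers $a_i$ satisfying \eqref{torsor}. Finally, suppose that a prime $p$ divides every $x_i$. If $p\nmid z_1z_2z_3$, it divides every $a_i$. If $p\mid z_i$, then $p\nmid d_iz_jz_l$, so $p$ divides $a_j$ and $a_l$, and also $a_i$ by \eqref{torsor}. Thus $\bx$ is primitive if and only if \eqref{cop2} holds.
\end{proof}

\subsection{Five dilations}
We let $\bT=(T_1,\dots,T_5)\in\R_{>0}^5$ act on $E$ by multiplying $a_i,d_i,z_i$ by $A_i,D_i,Z_i$ respectively, where
\[
\begin{array}{lll}
A_1=T_1T_2T_3,\qquad& A_2=T_1T_2,\qquad& A_3=T_1,\\
D_1=T_4,& D_2=T_3T_4,& D_3=T_2T_3T_4,\\
Z_1=T_5,& Z_2=T_3T_5,& Z_3=T_2T_3T_5.
\end{array}
\]
We say that $T_\nu$ \emph{moves} a coordinate if it occurs in its multiplier. Put
\[
U=T_1T_2T_3T_4,\qquad Z=Z_1Z_2Z_3,\qquad \bw=(2,3,4,2,3).
\]
The following properties can be read off the table.
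\begin{itemize}
\item[(D1)] We have $A_iD_i=U$ for all $i$, so that \eqref{torsor} is preserved. For $\nu\le4$, the parameter $T_\nu$ moves exactly one of $a_i,d_i$ for each $i$. We denote the multiplier of that coordinate by $V_i$.
\item[(D2)] For $\nu\le 4$, one of $V_1,V_2,V_3$ has the form $U/T_{\nu'}$ (namely $A_1$ if $\nu\le3$, and $D_3$ if $\nu=4$).
\item[(D3)] We have $H(\bT Q)=MH(Q)$, where $M:=U^2Z=\prod_\nu T_\nu^{w_\nu}$.
\end{itemize}

\subsection{The boxes}
For $\rho>0$ let
\[
\cB:=\big\{Q\in E:\ d_1,\ d_2,\ d_3,\ \max_i|a_i|,\ \max_iz_i\in(1/b,1]\big\},\qquad
\cB_\rho:=\{Q\in\cB:H(Q)\le\rho\},
\]
and define the normalized count
\[
f(\bT,\rho):=M^{-1}\,\#(\cA\cap\bT\cB_\rho).
\]
The set $\cB_\rho$ lies in $[-1,1]^9$. It is described by boundedly many polynomial inequalities of bounded degree, so it meets every line in $O(1)$ intervals.

For $\bk\in\Z^5$ write $b^{\bk}=(b^{k_1},\dots,b^{k_5})$ and $M_{\bk}=b^{\bw\cdot\bk}$. Every $Q\in E$ lies in exactly one box $b^{\bk}\cB$. Indeed $D_i$ has to be the least integral power of $b$ with $D_i\ge d_i$, which determines $k_4,k_3,k_2$; then $\ba$ determines $k_1$ and $\bz$ determines $k_5$. If $Q$ is integral, then $k_1,k_4,k_5\ge0$, because $|a_3|,d_1,z_1\ge1$. The inequalities $k_2,k_3\ge0$ mean that $D_1\le D_2\le D_3$, and we can reduce to this case since $\cA$ and $H$ are invariant under permutations of the three indices. Let $\sigma(\bk)$ be the number of distinct rearrangements of $(D_1,D_2,D_3)$. It equals $6$, $3$ or $1$ according as none, one or both of $k_2,k_3$ vanish. Lemma~\ref{param} and (D3) give
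\begin{equation}\label{decomp}
\widetilde N(B)=\sum_{\bk\in\Z_{\ge0}^5}M_{\bk}\,F(\bk,B/M_{\bk}),\qquad F(\bk,\rho):=2\sigma(\bk)f(b^{\bk},\rho).
\end{equation}

\section{Lattice points and neighbouring boxes}\label{lattice}

We need three simple counting lemmas.

\begin{lemma}\label{trivial}
Let $U\ge1$, $\theta_i\in(0,1]$ and $r_i\in\N$. The number of solutions of \eqref{torsor} in non-zero integers with $|a_id_i|\le\theta_iU$ and $r_i\mid a_id_i$ for all $i$ is
\[
\ll U^{2+\eps}\Big(\frac{\theta_1\theta_2\theta_3}{r_1r_2r_3}\Big)^{2/3}.
\]
\end{lemma}

\begin{proof}
The product $a_id_i$ takes at most $R_i=2\theta_iU/r_i$ values. The two products with the smallest $R_i$ determine the third, so there are at most $(R_1R_2R_3)^{2/3}$ triples of products. By the divisor bound, each arises from $O(U^\eps)$ solutions.
\end{proof}

\begin{lemma}\label{plane}
Let $\Lambda$ be a lattice in a Euclidean plane whose non-zero vectors have length at least $\lambda$. Let $S$ be a Borel subset of the disc of radius $2$ about the origin which meets every line in $O(1)$ intervals. Then
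\[
\#(\Lambda\cap S)=\frac{\operatorname{area}(S)}{\det\Lambda}+O\Big(1+\frac1\lambda\Big).
\]
\end{lemma}

\begin{proof}
The vectors of a reduced basis of $\Lambda$ make an angle between $\pi/3$ and $2\pi/3$. In this basis the points of $S$ therefore have coordinates $s_1,s_2\ll1/\lambda$. Replacing the sum over $s_1$ by an integral costs $O(1)$ for each of $O(1+1/\lambda)$ integers $s_2$. Replacing then the sum over $s_2$ by an integral costs $O(1)$ for each real $s_1$ in an interval of length $O(1/\lambda)$.
\end{proof}

\begin{lemma}\label{minima}
Suppose that $1\le T\le V_i\le U$ for $i=1,2,3$ and that $V_1V_2V_3\gg UT$. For $\bc\in\Z_{\ne0}^3$ let $\lambda(\bc)$ be the least value of $\|\bv\|:=(\sum_iv_i^2/V_i^2)^{1/2}$ on the non-zero $\bv\in\Z^3$ with $\bc\cdot\bv=0$. Then
\[
\sum_{0<|c_i|\le U/V_i}\Big(1+\frac1{\lambda(\bc)}\Big)\ll U^{2+\eps}T^{-1/2}.
\]
\end{lemma}

\begin{proof}
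The sum has $O(U^2/T)$ terms, so those with $\lambda(\bc)>T^{-1/2}$ contribute $O(U^2T^{-1/2})$.

Suppose that $\lambda(\bc)\le\lambda\le T^{-1/2}$, and let $\bv$ attain the minimum. The integers $n_i=c_iv_i$ have sum zero and satisfy $|n_i|\le\lambda U$, and at most one of them vanishes. There are $O(\lambda^2U^2)$ such triples without a zero, and each arises from $O(U^\eps)$ vectors $\bc$. There are $O(\lambda U)$ triples with a zero, and each arises from $O(U^{1+\eps}/T)$ vectors $\bc$, since $|c_i|\le U/T$. Hence the terms with $\lambda/2<\lambda(\bc)\le\lambda$ contribute $O(U^{2+\eps}(\lambda+1/T))$. As $\lambda(\bc)\ge1/U$, only $O(\log 2U)$ dyadic ranges are needed.
\end{proof}

The next proposition is the heart of the paper.

\begin{prop}\label{key}
Let $\bT$ have all its coordinates at least $1$, and suppose that a largest coordinate $T_\nu$ is at least $b$. Let $\bT'$ be obtained from $\bT$ by dividing $T_\nu$ by $b$. Then
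\[
f(\bT,\rho)-f(\bT',\rho)\ll M^\eps T_\nu^{-1/8}.
\]
\end{prop}

\begin{proof}
We remove the coprimality conditions by M\"obius inversion, with one squarefree variable $\ell_s$ for each condition. This gives $f=\sum_{\bl}\big(\prod_s\mu(\ell_s)\big)f_{\bl}$, where $Mf_{\bl}(\bT,\rho)$ counts the solutions of \eqref{torsor} in $\bT\cB_\rho$ whose coordinates are multiples of certain positive integers $q_1,q_2,\dots$ depending only on $\bl$. Let $q$ be the least common multiple of the $\ell_s$. Each value of $q$ arises from $O(q^\eps)$ vectors $\bl$. Since every coprimality condition involves at least two coordinates, $q^2$ divides the product of the $q_i$. Applying Lemma~\ref{trivial} to $(\ba,\bd)$ and counting $\bz$ trivially, we obtain
\begin{equation}\label{largeq}
f_{\bl}(\bT,\rho),\ f_{\bl}(\bT',\rho)\ll M^\eps q^{-4/3}.
\end{equation}
We claim that, uniformly in $\bl$,
\begin{equation}\label{smallq}
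f_{\bl}(\bT,\rho)-f_{\bl}(\bT',\rho)\ll M^\eps T_\nu^{-1/2}.
\end{equation}
The proposition follows from \eqref{largeq} and \eqref{smallq}, because splitting at $q=T_\nu^{3/8}$ gives
\[
\sum_{q\ge1}q^\eps\min\big(T_\nu^{-1/2},q^{-4/3}\big)\ll T_\nu^{\eps-1/8}.
\]

To prove \eqref{smallq}, we take the count $Mf_{\bl}(\bT,\rho)$ and replace the sums over the coordinates moved by $T_\nu$ by integrals. We do this first for the moved coordinates $z_i$, one at a time, giving each integral the density of the corresponding progression. Each replacement costs $O(1)$ for given values of all the other coordinates. There are $O(U^{2+\eps})$ choices of $(\ba,\bd)$ by Lemma~\ref{trivial}, and $Z_i\ge T_\nu$, so the total cost is
\[
\ll U^{2+\eps}Z/Z_i\ll M^{1+\eps}T_\nu^{-1}.
\]

If $\nu=5$, nothing else is moved. If $\nu\le4$, let $v_i$ be the one of $a_i,d_i$ that is moved, and let $c_i$ be the other. By (D1) we have $|v_i|\le V_i$ and $0<|c_i|\le U/V_i$, where $T_\nu\le V_i\le U$. By (D2) and the inequality $T_\nu\gg T_{\nu'}$, we have $V_1V_2V_3\gg UT_\nu$. For fixed $\bc$ and $\bz$, the vector $\bv$ runs through a sublattice of finite index of $\{\bv\in\Z^3:\bc\cdot\bv=0\}$, and its non-zero vectors satisfy $\|\bv\|\ge\lambda(\bc)$. We apply Lemma~\ref{plane} with the norm $\|\cdot\|$. The sums and integrals over $\bz$ have total mass at most $Z$, so by Lemma~\ref{minima} the cost is
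\[
\ll Z\sum_{\bc}\Big(1+\frac1{\lambda(\bc)}\Big)\ll M^{1+\eps}T_\nu^{-1/2}.
\]

What remains is a sum, over the integral values of the unmoved coordinates, of the volumes of the corresponding slices of $\bT\cB_\rho\cap\{\ba\cdot\bd=0\}$. Each slice lies in a real vector space, whose dimension is the number of moved $z_i$, plus $2$ if $\nu\le4$. This dimension is $w_\nu$, since $M=U^2Z$. The volume is normalized by a lattice that does not depend on $\bT$, and the slice is the dilate by $T_\nu$ of a set that does not depend on $T_\nu$. Hence the sum is proportional to $T_\nu^{w_\nu}$, as is $M$. We conclude that
\[
f_{\bl}(\bT,\rho)=C+O\big(M^\eps T_\nu^{-1/2}\big)
\]
with $C$ independent of $T_\nu$. We have used only that all coordinates of $\bT$ are at least $1$ and are $O(T_\nu)$. So the same formula holds for $\bT'$ with the same $C$, and \eqref{smallq} follows.
\end{proof}

\section{Summation by finite differences}\label{diff}

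The following statement involves no arithmetic.

\begin{prop}\label{sum}
Let $\bw\in\N^n$ with $\gcd(w_1,\dots,w_n)=1$, and let $0<\eta\le1$. Suppose that a real function $N$ admits, for every $b>1$, an expansion
\[
N(B)=\sum_{\bk\in\Z_{\ge0}^n}M_{\bk}\,F(\bk,B/M_{\bk}),\qquad M_{\bk}=b^{\bw\cdot\bk},
\]
where $F(\bk,\rho)$, which depends on $b$, is measurable in $\rho>0$ and satisfies
\begin{itemize}
\item[(i)] $F(\bk,\rho)\ll M_{\bk}^\eps\min(1,\rho^{4/3})$;
\item[(ii)] $F(\bk,\rho)-F(\bk-\be_\nu,\rho)\ll M_{\bk}^{\eps-\eta}$ whenever $k_\nu=\max(k_1,\dots,k_n)\ge2$.
\end{itemize}
Then $N(B)=BP(\log B)+O(B^{1-\eta/4})$ for $B\ge1$, where $P$ is a polynomial of degree at most $n-1$. Moreover, $F(\bk,\rho)$ has a limit $F_\infty(\rho)$ as $\min_\nu k_\nu\to\infty$, and the coefficient of degree $n-1$ of $P$ is
\begin{equation}\label{lead}
\frac{\alpha}{h^n}\int_0^\infty F_\infty(\rho)\frac{\dd\rho}{\rho^2},\qquad\text{where}\quad\alpha:=\frac1{(n-1)!\,w_1\cdots w_n}.
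\end{equation}
\end{prop}

\begin{proof}
Extend $F$ by zero to all $\bk\in\Z^n$, and consider its mixed difference
\[
G(\bk,\rho):=\sum_{\boldsymbol\delta\in\{0,1\}^n}(-1)^{\delta_1+\dots+\delta_n}F(\bk-\boldsymbol\delta,\rho),\qquad\text{so that}\quad F(\bk,\rho)=\sum_{\boldsymbol0\le\bu\le\bk}G(\bu,\rho).
\]
We have
\begin{equation}\label{G}
G(\bk,\rho)\ll M_{\bk}^\eps\min\big(M_{\bk}^{-\eta},\rho^{4/3}\big).
\end{equation}
The second bound comes from (i), and so does the first if all $k_\nu\le1$. Otherwise we choose a largest coordinate $k_\nu$, pair the terms of $G$ that differ only in $\delta_\nu$, and apply (ii). In particular $F_\infty(\rho)$ exists and equals the absolutely convergent sum $\sum_{\bu}G(\bu,\rho)$.

Put $\xi=\eta/4$. Take the geometric mean of the two bounds in \eqref{G}, with weight $\frac34(1-\xi)$ on the second if $t\ge0$, and with weight $\frac34(1+\xi)$ if $t<0$. This gives
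\[
g(\bu,t):=e^{-t}M_{\bu}\,G(\bu,e^t/M_{\bu})\ll M_{\bu}^{\eps-3\xi^2}e^{-\xi|t|}\qquad(t\in\R),
\]
a bound which justifies all the rearrangements below. Let $\psi(t):=\sum_{\bu}g(\bu,t)\ll e^{-\xi|t|}$, and write $B=e^L$. Substituting $\bk=\bu+\bv$ in the expansion of $N$, we find
\begin{equation}\label{conv}
\frac{N(B)}B=\sum_{m\ge0}R(m)\,\psi(L-hm),\qquad R(m):=\#\{\bv\in\Z_{\ge0}^n:\bw\cdot\bv=m\}.
\end{equation}

The generating function of $R(m)$ is $\prod_\nu(1-X^{w_\nu})^{-1}$. Its poles are $W$th roots of unity, where $W=w_1\cdots w_n$, and only the pole at $1$ has order $n$. By partial fractions, $R(m)=\sum_{r<n}R_r(m)m^r$ for all $m\ge0$, where the $R_r$ have period $W$ and $R_{n-1}=\alpha$. We use this formula to define $R(m)$ for $m<0$. Extending the sum in \eqref{conv} to $m\in\Z$ then changes it by $O(e^{-\xi L})$ for $L\ge0$. On writing $m=(L-(L-hm))/h$ and expanding the powers $m^r$, we get
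\begin{equation}\label{periodic}
\frac{N(B)}B=\sum_{r<n}c_r(L)L^r+O(e^{-\xi L}),\qquad c_{n-1}(L)=\frac{\alpha}{h^{n-1}}\sum_{m\in\Z}\psi(L-hm).
\end{equation}
Here $c_r(L)$ is a linear combination of the sums $\sum_{m\in\Z}R_s(m)(L-hm)^{s-r}\psi(L-hm)$ with $r\le s<n$. So it is bounded and has period $Wh$.

It remains to see that the $c_r$ are constant. Observe that two periodic functions $c,c'$ are equal if their difference tends to zero at $+\infty$. Indeed, if $t$ is a period of $c'$, then $c(L+t)-c(L)$ is periodic and tends to zero, so it vanishes. Thus $c-c'$ is periodic, and it vanishes too. Now compare \eqref{periodic} for two values of $b$. The observation shows, successively for $r=n-1,\dots,0$, that $c_r$ does not depend on $b$. Every positive number is therefore a period of $c_r$, and $c_r$ is constant. Finally, averaging $c_{n-1}$ over $[0,h]$ gives $\alpha h^{-n}\int_\R\psi(t)\dd t$, which is \eqref{lead}.
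\end{proof}

\section{Proof of Theorem~\ref{t1}}\label{p1}

\subsection{The asymptotic formula}
We apply Proposition~\ref{sum} to \eqref{decomp}. If $k_\nu\ge2$ is a largest coordinate of $\bk$, then $\sigma(\bk-\be_\nu)=\sigma(\bk)$ and $M_{\bk}\le b^{14k_\nu}$. So Proposition~\ref{key} gives (ii) with $\eta=1/112$.

Lemma~\ref{trivial} gives $F(\bk,\rho)\ll M_{\bk}^\eps$. In proving (i) we may therefore assume that $\rho$ is small in terms of $b$. Consider a solution of \eqref{torsor} in $\cB_\rho$, and choose $i$ with $z_i>1/b$. Then $y_i\gg1$, so all three products $a_1z_1,a_2z_2,a_3z_3$ are $O(\rho^{1/2})$. In particular $a_i\ll\rho^{1/2}$. One of $|a_j|,|a_l|$ must then exceed $1/b$, and by \eqref{torsor} both are $\gg1$. Hence $z_j,z_l\ll\rho^{1/2}$. After dilation, every point of $\cA\cap b^{\bk}\cB_\rho$ thus satisfies, for some $i$,
\[
a_id_i\ll\rho^{1/2}U,\qquad z_j\ll\rho^{1/2}Z_j,\qquad z_l\ll\rho^{1/2}Z_l.
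\]
By Lemma~\ref{trivial} there are $O(U^{2+\eps}\rho^{1/3}\cdot\rho Z)$ such points, which proves (i).

We conclude that $\widetilde N(B)=BP_1(\log B)+O(B^{1-1/448})$ with $\deg P_1\le4$. All that is left is to evaluate \eqref{lead}, in which $\alpha=1/(24\cdot144)$.

\subsection{The Euler product}\label{euler}
On the real hypersurface \eqref{torsor}, consider the measure
\[
\dd\tau=d_3^{-1}\dd a_1\dd a_2\dd\bd\dd\bz.
\]
We view it as a measure on $E$. Then $\tau(\cB_\rho)=\int\omega(\bd,\bz)\dd\bd\dd\bz$, where $d_3\,\omega(\bd,\bz)$ is the area of the set of $(a_1,a_2)$ that give a solution of \eqref{torsor} in $\cB_\rho$. If $d_1,d_2,d_3,\max_iz_i\in(1/b,1]$, this set is, up to a null set, the difference of two nested convex polygons that vary continuously with $(\bd,\bz)$. Otherwise it is empty. So $\omega$ is bounded and Riemann integrable.

Since the limit $F_\infty(\rho)$ is known to exist, we may compute it by letting $T_1$ tend to infinity first, and no uniformity is needed. With $T_2,\dots,T_5$ fixed, only finitely many $(\bd,\bz)$ occur. For each of them that satisfies \eqref{cop1}, we have to count the primitive vectors of the lattice $\{\ba\in\Z^3:\ba\cdot\bd=0\}$ in the dilate by $T_1$ of a fixed region. The projection of this lattice to $(a_1,a_2)$ has index $d_3$ in $\Z^2$, and the primitive vectors of a plane lattice have density $1/\zeta(2)$. As $A_1A_2/D_3=M/(D_1D_2D_3Z)$, we obtain
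\begin{equation}\label{riemann}
\lim_{T_1\to\infty}f(\bT,\rho)=\frac1{\zeta(2)}\,\frac1{D_1D_2D_3Z}\sum_{\substack{(\bd,\bz)\in\N^6\\ \eqref{cop1}}}\omega\Big(\frac{d_1}{D_1},\frac{d_2}{D_2},\frac{d_3}{D_3},\frac{z_1}{Z_1},\frac{z_2}{Z_2},\frac{z_3}{Z_3}\Big).
\end{equation}

At a prime $p$, condition \eqref{cop1} says that the set of coordinates of $(\bd,\bz)$ divisible by $p$ is empty, or a singleton, or one of the six pairs $\{d_i,z_j\}$ with $i\ne j$. The proportion of residue classes with this property is
\[
\Big(1-\frac1p\Big)^6+\frac6p\Big(1-\frac1p\Big)^5+\frac6{p^2}\Big(1-\frac1p\Big)^4=\Big(1-\frac1p\Big)^4\Big(1+\frac4p+\frac1{p^2}\Big).
\]
The primes $p>p_0$ together exclude a proportion $O(1/p_0)$ of the points with $d_i\le D_i$ and $z_i\le Z_i$. If we impose \eqref{cop1} only at the primes $p\le p_0$, the sum in \eqref{riemann} splits into Riemann sums over residue classes. Letting $T_2,\dots,T_5$ and then $p_0$ tend to infinity, we see that \eqref{riemann} tends to $\zeta(2)^{-1}\fS_2\,\tau(\cB_\rho)=\fS_1\tau(\cB_\rho)$. Since $\sigma(\bk)=6$ when $k_2,k_3>0$, this shows that $F_\infty(\rho)=12\,\fS_1\tau(\cB_\rho)$. By Fubini's theorem,
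\begin{equation}\label{int1}
\int_0^\infty F_\infty(\rho)\frac{\dd\rho}{\rho^2}=12\,\fS_1\int_{\cB}\frac{\dd\tau}H.
\end{equation}

\subsection{The archimedean density}
The dilation $\bT$ multiplies both $\tau$ and $H$ by $M$. In \eqref{int1} we may therefore replace $\cB$ by any other fundamental domain for the group of dilations $b^{\bk}$. In the notation \eqref{xy}, put $X=\max_i|x_i|$ and $Y=\max_iy_i$. We choose the domain $d_1,d_2,d_3,Y,X\in(1/b,1]$; these five conditions determine $k_4,k_3,k_2,k_5,k_1$ in turn. In the coordinates $u_i=x_i/y_i=a_i/(d_jd_l)$ we have $u_1+u_2+u_3=0$ and
\[
\dd\tau=\dd u_1\dd u_2\dd\by\,\frac{\dd\bd}{d_1d_2d_3}.
\]
With respect to $\dd u_1\dd u_2\dd\by$, the set where $X\le X_0$ and $Y\le Y_0$ has measure
\[
\iint_{\R^2}\prod_{i=1}^3\min\Big(Y_0,\frac{X_0}{|u_i|}\Big)\dd u_1\dd u_2=\cI X_0^2Y_0.
\]
So $(X,Y)$ is distributed according to $2\cI X\dd X\dd Y$, and
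\[
\int_{\cB}\frac{\dd\tau}H=h^3\int_{1/b}^1\int_{1/b}^1\frac{2\cI X\dd X\dd Y}{X^2Y}=2\cI h^5.
\]
By \eqref{lead} and \eqref{int1}, the coefficient of degree $4$ of $P_1$ is $24\alpha\,\fS_1\cI=\fS_1\cI/144$. The following lemma completes the proof of Theorem~\ref{t1}.

\begin{lemma}
We have $\cI=\pi^2+24\log2-3$.
\end{lemma}

\begin{proof}
The lines $u_i=0$ cut the plane $u_1+u_2+u_3=0$ into six sectors, which contribute equally by symmetry. Consider the sector $u_1,u_2>0$. The triangle $u_1+u_2\le1$ contributes $\frac12$, and the rest of the unit square contributes $\int_1^2(2-s)s^{-1}\dd s=2\log2-1$. Each of the two strips where exactly one of $u_1,u_2$ exceeds $1$ contributes $\int_1^\infty u^{-1}\log(1+1/u)\dd u=\pi^2/12$. The region $u_1,u_2>1$ contributes $\int_1^\infty u^{-2}\log(1+u)\dd u=2\log2$. Hence $\cI/6=\pi^2/6+4\log2-\frac12$.
\end{proof}

\section{Proof of Theorem~\ref{t2}}\label{p2}

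The points with $x_1x_2x_3=0$ correspond to the permutations of $(x_i/y_i)_i=(0,u,-u)$ with $u\in\mathbb Q$. They contribute $36B/\pi^2+O(B^{1/2+\eps})$. For the other points, take $y_i>0$, put $z=\gcd(y_1,y_2,y_3)$, and factor $\by/z$ as in the proof of Lemma~\ref{param}. Then $z_i$ divides both $x_i$ and $y_i$, so $z_i=1$. These points thus correspond bijectively, through $x_i=a_i$ and $y_i=zd_jd_l$, to the set $\cA$ of solutions $(\ba,\bd,z)\in\Z_{\ne0}^3\times\N^4$ of \eqref{torsor} with
\[
\gcd(d_i,d_j)=\gcd(a_i,d_j)=\gcd(a_i,z)=1\qquad(i\ne j).
\]
The height is now $H=\prod_i\max(|a_i|,zd_jd_l)$.

Let $\bT\in\R_{>0}^4$ multiply $a_i$, $d_i$, $z$ by $A_i=T_jT_lT_4$, $D_i=T_i$, $Z=T_4$. Then (D1)--(D3) hold with $U=T_1T_2T_3T_4$ and $\bw=(2,2,2,3)$. Define $\cB$ by the conditions
\[
d_1,\ d_2,\ d_3,\ \max(|a_1|,|a_2|,|a_3|,z)\in(1/b,1],
\]
and define $\cB_\rho$ and $f$ as before. Every point of $\cA$ lies in exactly one box $b^{\bk}\cB$, and $\bk\in\Z_{\ge0}^4$. So the counting function of $\cA$ has an expansion as in Proposition~\ref{sum}, with $F(\bk,\rho)=f(b^{\bk},\rho)$.

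Besides (D1)--(D3), the proof of Proposition~\ref{key} used only that $\cB_\rho$ has coordinates bounded by $1$ and meets lines in $O(1)$ intervals, and that each coprimality condition involves at least two coordinates. It therefore applies here, and gives (ii) with $\eta=1/72$, since $M\le T_\nu^9$. For (i), let $\rho$ be small and consider a solution of \eqref{torsor} in $\cB_\rho$. As $z^3\ll\rho$, one of the $|a_i|$ exceeds $1/b$, and then two of them are $\gg1$. Hence $z$ and the third are $O(\rho)$. Lemma~\ref{trivial} now gives $F(\bk,\rho)\ll M_{\bk}^\eps\min(1,\rho^{5/3})$. Proposition~\ref{sum} then yields the asymptotic formula, with $\alpha=1/144$.

To find $F_\infty$, we let $T_4$ tend to infinity first. For fixed pairwise coprime $d_i$, the admissible $(\ba,z)$ have density $\prod_p\delta_p(\bd)$ in the lattice $\{\ba\in\Z^3:\ba\cdot\bd=0\}\times\Z$, as the large primes $p>p_0$ exclude a proportion $O_{\bd}(1/p_0)$. Counting modulo $p$, we have
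\[
\delta_p(\bd)=\Big(1-\frac1p\Big)\times
\begin{cases}
1+1/p-2/p^2&\text{if }p\nmid d_1d_2d_3,\\
1-1/p^2&\text{if $p$ divides exactly one }d_i.
\end{cases}
\]
Put $\delta_p(\bd)=0$ if $p$ divides two of the $d_i$. The mean of $\delta_p$ over the residue classes modulo $p$ is
\[
\Big(1-\frac1p\Big)^4\Big(1+\frac1p-\frac2{p^2}\Big)+\frac3p\Big(1-\frac1p\Big)^3\Big(1-\frac1{p^2}\Big)=\Big(1-\frac1p\Big)^4\Big(1+\frac4p+\frac1{p^2}\Big).
\]
The mean of $1-\delta_p$ over any box $1\le d_i\le D_i$ is $O(p^{-2})$, so we may again truncate at $p_0$. The argument of Section~\ref{euler} gives $F_\infty(\rho)=\fS_2\,\tau(\cB_\rho)$, where $\dd\tau=d_3^{-1}\dd a_1\dd a_2\dd\bd\dd z$. Finally, with $u_i=a_i/(zd_jd_l)$ we have
\[
\frac{\dd\tau}H=\frac{\dd u_1\dd u_2}{\prod_i\max(1,|u_i|)}\cdot\frac{\dd\bd\dd z}{d_1d_2d_3z}.
\]
The integral of this invariant measure over the fundamental domain $d_1,d_2,d_3,z\in(1/b,1]$ is $\cI h^4$. By \eqref{lead}, the leading coefficient of $P_2$ is $\fS_2\cI/144$. \qed

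\end{document}
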